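# Reality and asymptotics of the resonances of the cusp family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Frobenius–Perron operators of the cusp family, which joins the tent map to the cusp map. We prove that all resonances are positive and simple, and obtain a two-term asymptotic formula for them. The exponential rate is given by a conformal invariant, and the coefficient of the correction is an elementary function of the parameter. For the cusp map itself, the spectrum in Hardy spaces is shown to be exactly $[0,1]$.

## 1 Introduction

The resonances of a chaotic map are the eigenvalues of its Frobenius–Perron operator on regular observables, and they give the rates at which correlations decay [3]. For analytic expanding maps they decrease at least exponentially [4], and exponential lower bounds hold for a dense set of circle maps [5].

Precise information on the whole sequence is rare. Certain Blaschke products have explicit spectra, which need not be real [6]. Rugh [7] studied conditions for the reality and the asymptotic form of the spectrum, and Alkauskas [8] obtained a two-term asymptotic formula for the Gauss map.

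The cusp family [1, 9] consists of the maps of $[-1,1]$
$$F_\varepsilon(x)=\frac{1-\sqrt{1-4\varepsilon(1-\varepsilon-2|x|)}}{2\varepsilon},\qquad 0<\varepsilon\le\frac12 .$$
The limit $\varepsilon\to0$ is the tent map, and $F_{1/2}(x)=1-2\sqrt{|x|}$ is the cusp map. The invariant density is $\rho_\varepsilon(x)=\frac12-\varepsilon x$, and the corresponding Frobenius–Perron operator is
$$U_\varepsilon f(x)=(\rho_\varepsilon f)(a_\varepsilon(x))+(\rho_\varepsilon f)(-a_\varepsilon(x)),\qquad a_\varepsilon(x)=\frac{1-x}2-\frac\varepsilon2(1-x^2).$$
For $\varepsilon<1/2$, the *resonances* $z_0,z_1,\dots$ are the nonzero eigenvalues of $U_\varepsilon$ on functions analytic on $[-1,1]$. They are listed by decreasing modulus, with algebraic multiplicity.

Antoniou, Shkarin and Yarevsky [1] proved that
$$|z_n|\le1.5\,c_\varepsilon^n,\qquad c_\varepsilon=\Bigl(\tfrac12+\sqrt{\varepsilon(1-\varepsilon)}\Bigr)^{1/2}.\tag{1}$$
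The computations in [1, 10] gave real eigenvalues. Their reality is posed as an open question in [1], where it is noted that the existing criteria do not apply. Formal approximations near $\varepsilon=1/2$ are given in [10, 11]. For the cusp map, the conjecture of [1] on analytic eigenfunctions was proved in [2]. That paper also shows that the spectrum in certain Hardy spaces consists of $[0,1]$ and an undetermined set of isolated eigenvalues. We know of no stronger results for this family.

Our aim is to settle the reality question and to replace (1) by an asymptotic formula. Section 2 relates $U_\varepsilon$ to oscillatory matrices. In Section 3 we prove that $1=z_0>z_1>\dots>0$. In Sections 4 and 5 we show that, for every $\varepsilon\in(0,1/2)$,
$$z_n=\lambda^{2n+1}\Bigl(1+\frac{(1-2\nu)(1+\nu)}{24\,\nu\,n}+o\Bigl(\frac1n\Bigr)\Bigr),\qquad \nu=\frac1\pi\arctan\bigl(2\sqrt{\varepsilon(1-\varepsilon)}\bigr),\tag{2}$$
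where $\lambda=\lambda(\varepsilon)$ is defined by a conformal map. In Section 6 we prove that the set of isolated eigenvalues in [2] is empty.

## 2 Oscillatory matrices

A matrix is *totally nonnegative* if all its minors are nonnegative. A finite totally nonnegative square matrix is *oscillatory* if some power of it has only positive minors. We use two theorems of Gantmacher and Krein [12, 13].

* **(GK1)** A nonsingular totally nonnegative matrix whose entries adjacent to the diagonal are positive is oscillatory.
* **(GK2)** The eigenvalues of an oscillatory matrix are positive and simple. They strictly interlace with those of the matrix obtained by deleting the first row and column.

For $0<\varepsilon\le1/2$ put
$$p=\sqrt{\frac{\varepsilon}{1-\varepsilon}},\qquad s=2\sqrt{\varepsilon(1-\varepsilon)},\qquad b_\pm(w)=\frac w2\pm\frac s4(1+w^2).$$
The polynomial $b=b_+=\frac s4(w+p)(w+1/p)$ has fixed points $p$ and $1/p$. On odd functions define
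$$TG=G\circ b_++G\circ b_-.$$
Let
$$Jf(w)=\int_{-w/p}^{w/p}f\rho_\varepsilon\,dx,\qquad RG(x)=p\,G'(p\,a_\varepsilon(x)).$$
Since $\rho_\varepsilon=-a_\varepsilon'$ and $b_\pm(px)=\pm p\,a_\varepsilon(\mp x)$, we have
$$U_\varepsilon=RJ,\qquad T=JR.\tag{3}$$
Hence the resonances are the nonzero eigenvalues of $T$ on odd functions analytic on $[-p,p]$, with the same multiplicities.

In the basis of odd powers, $T$ has the matrix
$$T_{jk}=2\,[w^j]\,b(w)^k,\qquad j,k=1,3,5,\dots,$$
where $[w^j]$ denotes the coefficient of $w^j$. Up to a diagonal similarity, this matrix appears in [11].

**Lemma 1.** *The matrix $(T_{jk})$ is totally nonnegative. Its finite sections $k_1\le j,k\le k_2$ with $k_1\ge3$ are oscillatory.*

**Proof.** The first assertion is a case of the total positivity of convolution powers of a Pólya frequency sequence; see [14]. We recall the argument.

Let $M=([w^j]b^k)_{j,k\ge0}$, and let $S$ be the matrix of multiplication by $b$. As a product of two nonnegative bidiagonal matrices, $S$ is totally nonnegative. Write $M[\alpha,\beta]$ for the minor with row set $\alpha$ and column set $\beta$. If $0\in\beta$, this minor is either zero or $M[\alpha\setminus\{0\},\beta\setminus\{0\}]$. If $0\notin\beta$, the Cauchy–Binet formula gives
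$$M[\alpha,\beta]=\sum_\delta S[\alpha,\delta]\,M[\delta,\beta-1].$$
By induction all minors of $M$ are nonnegative.

If $\alpha$ contains neither $0$ nor two consecutive integers, then $S[\alpha,\alpha-1]=2^{-|\alpha|}$. The same induction therefore shows that all principal minors of $T$ are positive. Finally, $T_{jk}>0$ for $j\le2k$, so (GK1) applies. $\Box$

## 3 Reality of the spectrum in spaces of analytic functions

From now on, $D$ is the unit disk, $H$ is the right half-plane, and $D^+=D\cap H$. In Sections 3–5 we assume $0<\varepsilon<1/2$, so that $0<p<s<1$.

**Proposition 1.** *There are infinitely many resonances. They are algebraically simple, and $1=z_0>z_1>z_2>\dots>0$.*

**Proof.** Fix $r\in(1,1/s)$. The maps $b_\pm$ are strict contractions of the disk $|w|\le r$ and preserve $[-p,p]$. Thus all sufficiently long compositions of them send this disk into any prescribed neighborhood of $[-p,p]$. A generalized eigenfunction for a nonzero eigenvalue lies in a finite-dimensional space on which $T$ is invertible. It therefore extends analytically to $|w|\le r$.

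So we may work in the odd Hardy space of $D$. There $T$ is compact, because $b_\pm(\overline D)\subset D$. Since $Tw=w$, the matrix of $T$ is block triangular, with diagonal blocks $1$ and $T'=(T_{jk})_{j,k\ge3}$.

We follow the exterior power argument of [12]. By Lemma 1, the compact operator $A=\bigwedge^nT'$ has an irreducible nonnegative matrix with positive diagonal. In particular, its spectral radius $r_n$ is positive. By the Krein–Rutman theorem, $A^*y=r_ny$ for some nonzero $y\ge0$, and irreducibility makes every coordinate of $y$ positive.

Suppose that $Av=zv$ with $v\ne0$ and $|z|=r_n$. Then $A|v|\ge r_n|v|$, and pairing with $y$ shows that equality holds. So no coordinate of $v$ vanishes, and the triangle inequality is an equality in every row. Because $A$ is irreducible with positive diagonal, $v$ is a multiple of $|v|$. Thus $z=r_n$ and the eigenspace is one-dimensional. There is no Jordan chain, since $\langle y,|v|\rangle>0$.

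Let $t_1,t_2,\dots$ be the eigenvalues of $T'$, ordered by decreasing modulus. The nonzero eigenvalues of $A$ are their products over $n$ distinct indices. Hence $t_1\cdots t_n=r_n>0$ and $|t_{n+1}|<|t_n|$ for all $n$, which gives $t_1>t_2>\dots>0$.

Finally, let $G=\sum_{k\ge3}v_kw^k$, where $v$ is the positive eigenvector of $T'$. Then $TG=t_1G+\gamma w$ with $\gamma>0$. Since $b_+(p)=p$ and $b_-(p)=0$, we get $G(p)=t_1G(p)+\gamma p$. Therefore $t_1<1$. $\Box$

## 4 Asymptotic behavior of the resonances

We first define $\lambda$. With $w=x+iy$,
$$\operatorname{Re}b=\frac x2+\frac s4(1+x^2-y^2),\qquad \operatorname{Im}b=\frac y2(1+sx),\qquad b_\pm(e^{i\theta})=\frac{1\pm s\cos\theta}2e^{i\theta}.\tag{4}$$
It follows that
$$b(i)=i/2,\qquad b\bigl(\overline{D^+}\setminus\{\pm i\}\bigr)\subset D^+.\tag{5}$$
The inverse branch $g(w)=\bigl(\sqrt{1-s^2+4sw}-1\bigr)/s$ is univalent off $(-\infty,0]$ and preserves the upper and lower half-planes. It maps $\mathbf C\setminus(-\infty,p]$ into itself, with attracting fixed point $1/p$.

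Let $\gamma_0=[i/2,i]$, and for $j\ge1$ let $\gamma_j=b^{\circ j}(\gamma_0)$ and $\gamma_{-j}=g^{\circ j}(\gamma_0)$. These arcs lie in the upper half-plane, and $g(\gamma_{j+1})=\gamma_j$. By (5) and the injectivity of $g$, consecutive arcs share only an endpoint and the others are disjoint. They converge to $p$ as $j\to+\infty$ and to $1/p$ as $j\to-\infty$.

The arcs, their complex conjugates and the two limit points therefore bound a Jordan domain $\Sigma$, and $g(\Sigma)=\Sigma$. Let $\psi:H\to\Sigma$ be the conformal map with $\psi(0)=p$, $\psi(\infty)=1/p$ and $\psi(i)=i/2$. It is real on the positive axis. An automorphism of $H$ fixing $0$ and $\infty$ is a dilation, so
$$b(\psi(\zeta))=\psi(\lambda\zeta),\qquad \psi(i/\lambda)=i,\tag{6}$$
for a unique $\lambda=\lambda(\varepsilon)\in(0,1)$.

**Proposition 2.** *For every $\varepsilon\in(0,1/2)$, formula (2) holds as $n\to\infty$, with $\lambda$ defined by (6).*

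**Proposition 3.** *Let $\ell(\theta)=\log\dfrac2{1+s\cos\theta}$. Then $\frac12<\lambda\le\frac{1+s}2$ and*
$$\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\ell}\le\frac1{\log(1/\lambda)}\le\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{1+\ell'^2/3}{\ell}\,d\theta.\tag{7}$$
*In particular,*
$$\lambda^2=\tfrac14+\tfrac2\pi\sqrt\varepsilon+O(\varepsilon)\quad(\varepsilon\to0),\qquad \lambda^2=\tfrac12+\varepsilon+O\bigl((1-2\varepsilon)^2\bigr)\quad(\varepsilon\to\tfrac12).$$

**Remark 1.** The true rate $\lim z_{n+1}/z_n=\lambda^2$ is thus at most $c_\varepsilon^4$, where $c_\varepsilon$ is the rate in (1).

**Remark 2.** The operator $T$ is analytic in $s^2$ and diagonal at $s=0$, and $T_{kk}=2^{1-k}(1+k(k-1)s^2/4+\cdots)$. First-order perturbation theory gives, for fixed $n$,
$$z_n=4^{-n}\bigl(1+2n(2n+1)\varepsilon+O(\varepsilon^2)\bigr),$$
as found numerically in [1]. The term $\sqrt\varepsilon$ in Proposition 3 shows that this expansion does not describe large $n$.

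Numerical evidence in [1] indicated that, near the tent map, the spectrum is not a union of a few geometric progressions. Formula (2) proves more.

**Corollary 1.** *For $0<\varepsilon<1/2$ the resonances contain no infinite geometric progression.*

Indeed, put $\delta_n=\log(z_n/\lambda^{2n+1})$ and suppose that $z_{n_m}$ is a geometric progression. Since $\delta_n\to0$, the integers $n_{m+1}-n_m$ are eventually constant. Then $\delta_{n_m}$ is eventually constant, hence zero. This contradicts (2).

**Proof of Proposition 3.** By (5), the right half of the unit circle is a crosscut of $\Sigma$. By (4), the region between it and its image under $b$ is
$$Q=\{e^{t+i\theta}:|\theta|<\pi/2,\ -\ell(\theta)<t<0\}.$$
Put $\Lambda=\log(1/\lambda)$ and $u+iv=\log\psi^{-1}$. This function maps $Q$ onto a fundamental domain for the translation by $\Lambda$ of the strip $|v|<\pi/2$. Hence $\int_Q|\nabla u|^2=\pi\Lambda$.

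Along each radial segment of $Q$, the function $u$ increases by $\Lambda$. The Cauchy–Schwarz inequality gives $\Lambda^2\int d\theta/\ell\le\pi\Lambda$, which is the left inequality in (7). Since $\ell<\log2$, it implies $\lambda>1/2$.

Now let $f$ be Lipschitz, equal to $0$ on the outer arc of $Q$ and to $-1$ on the inner arc. Then $\int_Q\nabla f\cdot\nabla u=\oint f\,dv=\pi$, so $\pi/\Lambda\le\int_Q|\nabla f|^2$. The choice $f=t/\ell(\theta)$ gives the right inequality in (7). The choice $f=\max(-1,t/\ell(0))$ gives $\lambda\le(1+s)/2$. These are the classical length–area estimates of Ahlfors and Warschawski.

As $s\to0$, (7) gives $\Lambda=\log2-2s/\pi+O(s^2)$. As $s\to1$, the ratio $\ell'^2/\ell$ stays bounded and $1/\ell=2/(1-s\cos\theta)+O(1)$. Hence
$$\frac1\Lambda=\frac4{\sqrt{1-s^2}}+O(1)=\frac4{1-2\varepsilon}+O(1).\qquad\Box$$

## 5 Proof of the asymptotic formula

We construct a basis in which $T$ becomes $\operatorname{diag}(\lambda^k)(I+E)$. For large indices, $E$ is a convolution in the variable $\log k$, and it produces the correction of order $1/n$. Throughout this section $\mu=1-\nu$, so that $0<\nu<1/4$ and $3/4<\mu<1$. Constants may depend on $\varepsilon$.

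### 5.1 The position of the two branches

Consider the lenses $L(a)=\{w:|w|^2+a|\operatorname{Re}w|<1/4\}$. They have vertices $\pm i/2$ and become thinner as $a$ increases.

**Lemma 2.**

1. *$\Sigma\subset H$, and $|\psi(\zeta)|\le1$ for $|\zeta|\le1/\lambda$.*
2. *$\psi(\zeta)\notin L(0.7s)$ for $|\zeta|=1$.*
3. *$b_-(\overline{D^+})\subset\overline{L(0.75s)}$.*

**Proof.** *Part 1.* Let $V\subset H$ be the union of the two disks $|w-1/s\mp i|<1/s$. Their boundary circles pass through $p$ and $1/p$, touch the imaginary axis at $\pm i$, and are orthogonal to the unit circle. In the plane slit along $(-\infty,p]$ and $[1/p,\infty)$, the set $V$ consists of the points within a fixed hyperbolic distance of $(p,1/p)$. The Schwarz–Pick lemma, used as in Sullivan's work on Poincaré neighborhoods, gives $g(V)\subset V$.

On $\gamma_{-1}$, (4) gives $y^2=1+x^2+2x/s$ and $1\le y(1+sx)\le2$. Hence $0\le x\le1$ and $y\ge1+x^2$. Therefore
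$$|w-1/s-i|^2-1/s^2=2(1+x^2-y)\le0.$$
Thus $\gamma_j\subset\overline V$ for all $j<0$. For $j\ge0$ the arc $\gamma_j$ lies in $\overline{D^+}$, and it misses $V$ because $\gamma_0$ does. So $\Sigma\subset H$. Also $\Sigma\setminus\overline D\subset V$, since $\overline D\cup\overline V$ contains $\partial\Sigma$ and is star-shaped about $1$.

Let $\omega_1$ be the harmonic measure in $\Sigma$ of the boundary arc from $-i$ to $i$ through $1/p$. Let $\omega_2$ be the harmonic measure in $V$ of $\partial V\setminus\overline D$. Every boundary point of $\Sigma\cap V$ lies either on the former arc or on $\partial V\cap D$. So $\omega_1\ge\omega_2$ by the maximum principle. By symmetry in the unit circle, $\omega_2>1/2$ on $V\setminus\overline D$. By (6), $\omega_1(\psi(\zeta))\le1/2$ for $|\zeta|\le1/\lambda$. This proves Part 1.

*Part 2.* Put $\beta=1/s-s$ and $W=\{w:x>0,\ |w|^2<1+\beta x\}$. We claim that $b(W)\subset W$. For $|w|\le1$ this follows from (5). Otherwise $t=|w|^2-1$ lies in $(0,\beta x)$. Using $sx<1$ and $s\beta<1$, we get
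$$4\operatorname{Re}b=2x+2sx^2-st>x+2sx^2>0,$$
$$16|b|^2=4(1+sx)^2+t(4+4sx+s^2t)<16+\beta x(4+5sx)<16(1+\beta\operatorname{Re}b).$$
This proves the claim. It follows that the arcs $\gamma_j$ with $j<0$ miss $W$.

The angle $\vartheta(w)=\arg\frac{w+i/2}{w-i/2}\in(0,\pi)$ is harmonic in $H$, and $\cot\vartheta=(|w|^2-1/4)/x$. It vanishes on $\gamma_0\setminus\{i/2\}$. On $\gamma_j\setminus\{i\}$ with $j<0$ we have $0<x\le2/s$, so
$$\cot\vartheta\ge\beta+\frac3{4x}\ge\frac1s-\frac{5s}8>\frac5{7s}-\frac{7s}{20}=\cot\delta,\qquad\delta=2\arctan(0.7s).$$
Hence $\vartheta\circ\psi\le\delta$ on the part $|\zeta|>1$ of the imaginary axis. Seen from a point with $|\zeta|=1$, that part has harmonic measure $1/2$. So at such a point $\vartheta(\psi(\zeta))\le(\pi+\delta)/2$, that is, $\cot\vartheta\ge-0.7s$. This proves Part 2.

*Part 3.* The lens is convex, so it suffices to check $\partial D^+$. On the semicircle,
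$$|b_-|^2+s|\operatorname{Re}b_-|=(1-s^2\cos^2\theta)/4\le1/4.$$
At $w=iy$, with $d=1-y^2\in[0,1]$,
$$|b_-|^2+\tfrac34s|\operatorname{Re}b_-|=\tfrac14-\tfrac d4+\tfrac1{16}s^2d(d+3)\le\tfrac14.\qquad\Box$$

Put $\eta(\zeta)=b_-(\psi(\zeta/\lambda))$ for $\zeta\in H$, and extend $\psi$ and $\eta$ to $-H$ as odd functions. The two definitions of $\psi$ agree on $\pm i[1,1/\lambda]$. Since $\Sigma\subset H$, the function $\psi$ maps the annulus $1<|\zeta|<1/\lambda$ conformally onto $\Omega\setminus\overline K$, where $K$ and $\Omega$ are Jordan domains symmetric in both axes. By Lemma 2,
$$[-p,p]\cup L(0.7s)\subset K,\qquad \overline K\subset\Omega\subset D,\qquad \eta(\partial D)\subset\overline{L(0.75s)}.$$
For $|\zeta|=1$, the two images of $\psi(\zeta/\lambda)\in\partial\Omega$ under $b_\pm$ are $\psi(\zeta)$ and $\eta(\zeta)$. Hence $b_\pm(\Omega)\subset K$ and
$$(TG)(\psi(\zeta/\lambda))=G(\psi(\zeta))+G(\eta(\zeta)),\qquad|\zeta|=1.\tag{8}$$

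The analytic arcs $\gamma_0$ and $\gamma_1$ leave $i/2$ in the directions $i$ and $s-i$. So $\Sigma$ has a corner of opening $\pi\mu$ there. In $H$ we have $\eta=b_-\circ g\circ\psi$, and
$$(b_-\circ g)'(i/2)=\frac{1-is}{1+is}=e^{-2\pi i\nu}.$$
The theorem on conformal maps at a corner [16, Theorem 3.9] now gives, as $\sigma\to0$,
$$\psi(ie^\sigma)-\tfrac i2\sim iA\sigma^\mu,\qquad \eta(ie^\sigma)-\tfrac i2\sim iAe^{\pm2\pi i\nu}\sigma^\mu,\tag{9}$$
together with the differentiated relations. Here $A>0$, and the sign is that of $\operatorname{Im}\sigma$. In particular, $\partial K$ is piecewise $C^1$ without cusps, so it is a quasicircle.

### 5.2 The matrix of $T$ in a Faber basis

Glue $\Omega$ to $\{1<|\zeta|\le\infty\}$ along the annulus by means of $\psi$. The result is a sphere. Uniformization gives univalent functions $\chi$ on $\Omega$ and $\Psi(\zeta)=\zeta+O(1/\zeta)$ on $|\zeta|>1$, with $\Psi=\chi\circ\psi$ on the annulus. By uniqueness, both are odd and real on the real axis.

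Let $\mathcal F_k$ be the Faber polynomials, defined by $\mathcal F_k(\Psi(\zeta))=\zeta^k+O(1/\zeta)$, and put $\Phi_k=\mathcal F_k\circ\chi$. In the rest of this section $j,k,l$ are odd positive integers. We use two classical facts; see [15, §§3.1, 9.4] and [17].

* **(F1)** An odd function $G$ analytic in $\Omega$ has the locally uniformly convergent expansion $\sum g_j\Phi_j$, where the $g_j$ are the Laurent coefficients of $G\circ\psi$ with positive index.
* **(F2)** For $\Phi c=\sum c_k\Phi_k/\sqrt k$ one has $\frac1\pi\int_K|(\Phi c)'|^2=\|c\|^2-\|\mathcal Gc\|^2$, where $\mathcal G$ is the Grunsky matrix of $\Psi$. Since $\chi(\partial K)$ is a quasicircle, $\|\mathcal G\|<1$.

Thus $\Phi$ is a bounded injection of $\ell^2$ into the space of odd analytic functions on $K$ with finite Dirichlet integral. Define the real matrices
$$m_{jk}=\frac j{2\pi i}\oint_{|\xi|=1}\Phi_k(\eta(\xi))\,\frac{d\xi}{\xi^{j+1}},\qquad E_{jk}=\frac{m_{jk}}{\sqrt{jk}},\qquad\Delta=\operatorname{diag}(\lambda^j).$$
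By (8) and (F1), on finitely supported sequences
$$T\Phi=\Phi\,\Delta(I+E).\tag{10}$$

The next lemma is analogous to the asymptotics of Grunsky coefficients for domains with corners obtained by Johansson and Viklund [18].

**Lemma 3.** *We have $|m_{jk}|\le C\min(j/k,k/j)^\mu$. If $j,k\to\infty$ and $\log(j/k)\to v\in\mathbf R$, then*
$$i^{j-k}m_{jk}\to2P(v),\qquad P(v)=\frac\mu{2\pi}\,\frac{\sin2\pi\nu}{\cosh\mu v-\cos2\pi\nu}.$$

**Proof.** Let $X=\{\exp(i\theta+t|\cos\theta|):|t|\le h\}$, a neighborhood of the unit circle pinched at $\pm i$. Denote its inner and outer boundary curves by $X_-$ and $X_+$, and write $d(\zeta)=|\cos\arg\zeta|$. For small $h>0$,
$$\psi(X)\subset\Omega\setminus L(0.71s),\qquad\eta(X\setminus\{\pm i\})\subset L(0.74s).$$
Near $\pm i$ this follows from Lemma 2 and (9), because passing from the circle to $X$ changes the limiting directions by $O(h)$. Elsewhere it follows from Lemma 2 by compactness, since $b_-$ is injective on $\overline D$.

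The boundaries of these two lenses meet only at $\pm i/2$, at nonzero angles. Also $\chi$ is bi-Lipschitz on compact subsets of $\Omega$. Continuing $\Psi$ to $X$ as $\chi\circ\psi$, we obtain from (9), for $\zeta,\xi\in X$,
$$|\Psi(\zeta)-\chi(\eta(\xi))|\ge C^{-1}\bigl(d(\zeta)^\mu+d(\xi)^\mu\bigr),\qquad|\Psi'|+|\eta'|\le Cd^{\mu-1}.$$
So for $u=\chi(\eta(\xi))$ with $\xi\ne\pm i$, the contour in the Cauchy formula for $\mathcal F_k$ can be moved to $X_-$:
$$\mathcal F_k(u)=\frac1{2\pi i}\int_{X_-}\frac{\zeta^k\Psi'(\zeta)\,d\zeta}{\Psi(\zeta)-u},\qquad\mathcal F_k'(u)=\frac k{2\pi i}\int_{X_-}\frac{\zeta^{k-1}\,d\zeta}{\Psi(\zeta)-u}.\tag{11}$$
Since $|\zeta|^k=e^{-hkd(\zeta)}$ on $X_-$, we get
$$|\Phi_k(\eta(\xi))|\le C(k\,d(\xi))^{-\mu},\qquad|\Phi_k'(\eta(\xi))|\le Ck^\mu.\tag{12}$$
Now move the contour defining $m_{jk}$ to $X_+$. The first bound in (12) gives $|m_{jk}|\le C(j/k)^\mu$. After an integration by parts, the second gives $|m_{jk}|\le C(k/j)^\mu$.

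For the limit, note that by oddness the upper and lower halves of $X_+$ contribute equally. On the upper halves of $X_+$ and $X_-$ put $\xi=ie^{\tau/k}$ and $\zeta=ie^{\sigma/k}$. The rescaled contours converge to the rays $\arg\tau=\pm(\pi/2-h')$ and $\arg\sigma=\pm(\pi/2+h')$, where $h'=\arctan h$. For bounded $\tau$, the lower half of $X_-$ contributes $O(k^{-\mu})$ to the first integral in (11). By (9) and dominated convergence,
$$i^{-k}\Phi_k(\eta(\xi))\to\frac1{2\pi i}\int\frac{\mu\sigma^{\mu-1}e^\sigma\,d\sigma}{\sigma^\mu-y}=\mu\,\mathcal E(y),\qquad y=e^{\pm2\pi i\nu}\tau^\mu.$$
Here $\mathcal E(y)=\sum_{n\ge0}y^n/\Gamma(1+\mu n)$ is the Mittag-Leffler function. The equality is its Hankel representation, which applies because for small $h$ no pole lies to the right of the contour.

Let $x=e^v$. By (12), dominated convergence applies again and gives
$$i^{j-k}m_{jk}\to\frac{2\mu}\pi\operatorname{Im}\Bigl(x\int_{\arg\tau=\pi/2-h'}e^{-x\tau}\,\mathcal E(e^{2\pi i\nu}\tau^\mu)\,d\tau\Bigr)=\frac{2\mu}\pi\operatorname{Im}\frac1{1-e^{2\pi i\nu}x^{-\mu}}.$$
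The last equality follows by termwise integration for large $x$. It extends to all $x>0$ by analyticity, since $\mathcal E$ is bounded on the ray by (12). The right side equals $2P(v)$. $\Box$

The function $P$ is positive and even. A standard Fourier integral gives
$$\widehat P(\mu y)=\int P(v)e^{i\mu yv}\,dv=\frac{\sinh\pi(1-2\nu)y}{\sinh\pi y},\qquad\int P=1-2\nu<1.\tag{13}$$

**Lemma 4.** *On $\ell^2$ we have $E=E_0+E_1$, where $\|E_0\|<1$ and $E_1$ has finite rank. The $k$-th row and column of $E$ have norm $O(k^{-1/2})$. The operator $I+E$ is invertible.*

**Proof.** The row and column bounds follow from Lemma 3. That lemma also shows that $\sum_l|m_{jl}|/l$ and $\sum_l|m_{lj}|/l$ are Riemann sums converging to $\int P$ as $j\to\infty$. By the Schur test with weights $j^{-1/2}$, deleting finitely many rows and columns of $E$ leaves an operator of norm at most $1-\nu$.

It remains to prove that $I+E$ is injective. By continuity, (10) holds on all of $\ell^2$. Suppose $(I+E)c=0$, where we may take $c$ real, and put $G=\Phi c$. Then $TG=0$ in $K$, and hence in $\Omega$. For $-1<y<1$,
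$$TG(iy)=2i\operatorname{Im}G(b_\pm(iy)).$$
So $\operatorname{Im}G$ vanishes on the two parabolic arcs $b_\pm(i(-1,1))$. These bound a domain with vertices $\pm i/2$, contained in $\overline{L(0.75s)}$.

Since $G'\in L^2(K)$ and $K\supset L(0.7s)$, in this domain $|G'(w)|\le C/|w^2+1/4|$. Thus $G$ grows at most logarithmically at the vertices. The harmonic function $\operatorname{Re}\,(w^2+1/4)^{-1}$ is positive in the domain and grows like the inverse distance to the vertices. By the maximum principle, every positive multiple of it dominates $|\operatorname{Im}G|$. So $G$ is constant, hence zero, and $c=0$ by (F2). $\Box$

### 5.3 The eigenvalues

**Proof of Proposition 2.** By the proof of Proposition 1, generalized eigenfunctions of $T$ for nonzero eigenvalues are analytic on $\overline D\supset\overline\Omega$. By (F1) they lie in the range of $\Phi$. Since $\Phi$ is injective, (10) shows that the $z_n$ are exactly the nonzero eigenvalues of $\Delta(I+E)$, with multiplicities.

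*Step 1: finite sections.* By Lemma 4 and the analytic Fredholm theorem, $I+tE$ is invertible for all but finitely many $t\in\overline D$, and it is invertible at $t=0$ and $t=1$. Fix a path from $0$ to $1$ in $\overline D$ along which it is invertible.

Let $\Pi_k$ be the projection onto the coordinates $j<k$. We claim that for large $k$, uniformly along the path,
$$\|u\|\le C\|u+t\Pi_kEu\|\qquad\text{whenever }u=\Pi_ku.\tag{14}$$
Otherwise there are $k_m\to\infty$, $t_m\to t$ and unit vectors $u_m$ converging weakly to some $u$, with $u_m+t_m\Pi_{k_m}Eu_m\to0$. Then $(I+tE)u=0$, so $u=0$ and $E_1u_m\to0$. This gives $1\le\|E_0\|$, a contradiction.

*Step 2: localization.* Let $t$ lie on the path and let $k$ be large. Suppose that
$$\Delta(I+tE)c=zc,\qquad\|c\|=1,\qquad\lambda^{k+1}\le|z|\le\lambda^{k-1}.$$
In coordinates,
$$(z\lambda^{-j}-1)c_j=t(Ec)_j.\tag{15}$$
Since $j$ and $k$ are both odd, this implies
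$$|c_j|\le C\min(1,\lambda^{j-k})\,|(Ec)_j|,\qquad j\ne k.\tag{16}$$
By Lemma 4, $|(Ec)_j|\le Cj^{-1/2}$. So the vectors $(c_j)_{j>k}$ and $(z\lambda^{-j}c_j)_{j<k}$ have norm $O(k^{-1/2})$. The same holds for $Ee_k$, where $e_k$ is the $k$-th basis vector. Applying (14) to the equations (15) with $j<k$ gives $\|\Pi_kc\|=O(k^{-1/2})$.

Renormalize so that $c_k=1$. Then $\|c-e_k\|=O(k^{-1/2})$, and Lemmas 3 and 4 give
$$|(Ec)_j|\le C(jk)^{-1/2}\quad\text{for all }j.\tag{17}$$
Equation (15) with $j=k$ now yields $z\lambda^{-k}=1+O(1/k)$.

So for large $k=2n+1$, no eigenvalue crosses the circles $|z|=\lambda^{k\pm1}$ as $t$ runs along the path. At $t=0$ there are $n$ eigenvalues outside the larger circle and one between the two circles. Therefore at $t=1$ the eigenvalue between them is $z_n$.

*Step 3: the correction.* Take $t=1$ and $z=z_n$. For $j<k$ write $c_j=2i^{k-j}(jk)^{-1/2}\varphi_j$. By (16) and (17), the $\varphi_j$ are uniformly bounded, and $|c_l|\le C\lambda^{l-k}/k$ for $l>k$. Hence
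$$Y_j:=\tfrac12i^{j-k}\sqrt{jk}\,(Ec)_j=\tfrac12i^{j-k}m_{jk}+\sum_{l<k}\frac{i^{j-l}m_{jl}}l\,\varphi_l+O(1/k).$$
Equation (15) becomes
$$(z_n\lambda^{-j}-1)\varphi_j=Y_j\quad(j<k),\qquad k(z_n\lambda^{-k}-1)=2Y_k.\tag{18}$$

Regard $(\varphi_l)$ as the step function on $(0,\infty)$ equal to $\varphi_l$ on $\bigl(\log\frac k{l+2},\log\frac kl\bigr]$ and to zero beyond $\log k$. Take any subsequence along which it converges weak-$*$ in $L^\infty$, with limit $\varphi$. If $\log(k/j)\to v\ge0$, then by Lemma 3 the kernel in the sum converges in $L^1$. Hence
$$Y_j\to Y(v)=P(v)+\int_0^\infty P(v-v')\varphi(v')\,dv'.$$
For $v>0$ we have $z_n\lambda^{-j}\to0$, so (18) gives $\varphi=-Y$. Thus $Y$ solves the Wiener–Hopf equation
$$Y(v)+\int_0^\infty P(v-v')Y(v')\,dv'=P(v),\qquad v\ge0.$$
Since $\int P<1$, the bounded solution is unique and is given by the Neumann series. So $Y_k\to Y(0)$ along the full sequence, and
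$$Y(0)=\sum_{m\ge1}(-1)^{m-1}q_m,$$
where $q_1=P(0)$ and, for $m\ge2$,
$$q_m=\int_{(0,\infty)^{m-1}}P(v_1)P(v_2-v_1)\cdots P(v_{m-1}-v_{m-2})P(v_{m-1})\,dv_1\cdots dv_{m-1}.$$

We evaluate $q_m$ by the cyclic shift argument of Kac and Spitzer [19, 20]. For almost every closed path of $m$ steps, exactly one cyclic shift starts at the minimum. Therefore $q_m=P^{*m}(0)/m$, and
$$Y(0)=\frac1{2\pi}\int_{\mathbf R}\log(1+\widehat P).$$
By (13), for $y>0$,
$$1+\widehat P(\mu y)=\frac{(1+e^{-2\pi\nu y})(1-e^{-2\pi\mu y})}{1-e^{-2\pi y}}.$$
Integrating the three logarithms, we obtain
$$Y(0)=\frac\mu\pi\Bigl(\frac\pi{24\nu}-\frac\pi{12\mu}+\frac\pi{12}\Bigr)=\frac{(1-2\nu)(1+\nu)}{24\nu}.$$
Together with (18) and $k=2n+1$, this proves (2). $\Box$

## 6 Spectral properties of the operator $U_{1/2}$

Let $0<q<1$. By [2, Theorem 3], $U_{1/2}$ is bounded on the Hardy space $H^2$ of the disk $|x-q|<1+q$. Its spectrum there is the union of $[0,1]$ and an at most countable set of isolated eigenvalues. The operator is no longer compact, but Lemma 1 still applies.

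**Proposition 4.** *If $U_{1/2}f=zf$, where $f\ne0$ is analytic and square integrable in $D$, then $z\in[0,1]$. Consequently, the spectrum of $U_{1/2}$ in each of these Hardy spaces is exactly $[0,1]$.*

**Proof.** Here $p=s=1$. Consider $T$ on the odd Dirichlet space of $D$, with orthonormal basis $e_k=w^k/\sqrt k$. It is twice the compression to odd functions of the operator $G\mapsto G\circ b$ on the Dirichlet space modulo constants.

We first separate a self-adjoint part, as is done for Hardy spaces in [2]. The coordinate $Z=2(1+w)/(1-w)\in H$ turns $b$ into $B(Z)=Z+1+1/(Z+1)$. On derivatives $\phi=dG/dZ$, which form the Bergman space of $H$, the composition operator becomes $\phi\mapsto B'\cdot\phi\circ B$. The usual pointwise bounds for $\phi$ and $\phi'$ give
$$|B'(Z)\phi(B(Z))-\phi(Z+1)|\le\frac{C\|\phi\|}{|Z+1|\,(1+\operatorname{Re}Z)}.$$
The right side is square integrable over $H$, so the difference is a Hilbert–Schmidt operator. Under the Laplace transform, the shift $\phi\mapsto\phi(\cdot+1)$ becomes multiplication by $e^{-t}$. Thus $T$ is a nonnegative self-adjoint operator plus a compact one.

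Let $T_k$ be the compression of $T$ to the closed span of $e_k,e_{k+2},\dots$. Its spectrum off $[0,\infty)$ is discrete. The compressions of the compact part tend to zero in norm. So any given $z\notin[0,\infty)$ is a regular point of $T_k$ for large $k$.

Next we show that, for large $|z|$,
$$\langle(z-T_k)^{-1}e_k,e_k\rangle=\int\frac{d\omega_k(t)}{z-t}\tag{19}$$
with a probability measure $\omega_k$ on $[0,\|T\|]$. For $k=1$ this holds because $Te_1=e_1$. For $k\ge3$, the finite sections of $T_k$ are oscillatory by Lemma 1. For such a section, the left side of (19) is a ratio of characteristic polynomials whose zeros interlace by (GK2). It therefore has positive poles and positive residues. The sections converge strongly, and passing to a weak limit of the measures gives (19).

If $z$ is regular for $T_{k+2}$, then it is regular for $T_k$ exactly when the scalar Schur complement $\sigma_k(z)$ of $z-T_{k+2}$ in $z-T_k$ is nonzero. By (19),
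$$\sigma_k(z)\int\frac{d\omega_k(t)}{z-t}=1$$
for large $|z|$. By analytic continuation, this identity holds at all regular points of $T_{k+2}$ off $[0,\infty)$. So $\sigma_k$ does not vanish there. Descending in $k$, we conclude that the spectrum of $T=T_1$ lies in $[0,\infty)$.

Now let $U_{1/2}f=zf$ as in the statement, with $z\ne0$. By (3), $Jf$ is a nonzero eigenfunction of $T$ in the Dirichlet space, so $z>0$.

Choose $x\in(-1,1)$ with $f(x)\ne0$. The number $U_{1/2}^Nf(x)$ is a convex combination of values $f(y)$ with $|y|\le b^{\circ N}(|x|)$. Since $B(Z)\le Z+2$ for $Z\ge0$, these points satisfy $1/(1-|y|)=O(N)$. Also $|f(y)|\le C/(1-|y|)$. Hence $z^N|f(x)|=O(N)$, and $z\le1$.

The last assertion follows from the theorem of [2] quoted above, because functions in those Hardy spaces are square integrable in $D$. $\Box$

## 7 Conclusions

For every $\varepsilon\in(0,1/2)$ the resonances of the cusp family are positive and simple, which answers the question raised in [1]. They obey formula (2). The rate $\lambda$ comes from the action of one inverse branch on the domain $\Sigma$. The correction of order $1/n$ comes from the points $w=\pm i$, where the two branches coincide. At $\varepsilon=1/2$ the spectrum in the Hardy spaces of [2] is the segment $[0,1]$ and nothing more.

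Several questions remain. Formula (2) is proved for fixed $\varepsilon$, and it cannot be uniform as $\varepsilon\to0$, since the tent map has $z_n=2\cdot(1/2)^{2n+1}$. It would be interesting to describe the transition regimes at both ends of the family. We also do not know whether each $z_n$ with $n\ge1$ increases with $\varepsilon$, or whether $\lambda(\varepsilon)$ has a closed form.
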